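\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gen}{\mathcal{L}^0}
\newcommand{\nar}{\mathcal{L}^1}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cold}{\mathrm{c}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{Aperiodic and non-computable tilings\\ can be generated locally}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A function is narrow if each of its output cells reads a bounded number of input cells. We construct an aperiodic Wang tileset whose tilings are exactly the outputs of a narrow function, and a tileset with the same property that has no computable tiling. We also show that the domino problem remains undecidable for locally generated tilesets. The proof uses a self-simulating tileset in which a macro-tile can be rewritten along a thin cross, without knowing where the macro-tile exactly is.
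\end{abstract}

\tableofcontents

\section{Introduction}
Matching rules can force all the tilings of the plane to be non-periodic \cite{Berger66}, and even non-computable, as shown by Hanf and Myers \cite{Hanf74,Myers74}. Favereau and Hoyrup \cite{FH24} contrast these difficult tilesets with the ones that can be \emph{locally generated}: every cell reads a bounded number of symbols from an arbitrary input and chooses its tile, the result is always a tiling, and every tiling is obtained. They formalize this idea by two classes of subshifts~$\gen\subseteq\nar$. The procedures defining~$\gen$ commute with the shift, whereas in~$\nar$ each cell has its own rule.

How simple must a locally generated tileset be? The results of \cite{FH24} suggest that local generation is tied to periodicity. Every non-empty subshift in~$\gen$ has a strongly periodic configuration, the Sturmian subshifts are not in~$\nar$, and the example separating the two classes is one-dimensional and has fixed points. We show that, nevertheless, the three classical difficulties of the theory of tilings all occur inside~$\nar$.

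\begin{theorem}\label{thm_intro}
\leavevmode
\begin{enumerate}
\item There is an aperiodic Wang tileset whose set of tilings is the image of a computable narrow function.
\item There is a Wang tileset whose set of tilings is the image of a narrow function and contains no computable tiling.
\item It is undecidable whether a Wang tileset tiles the plane, even under the promise that its set of tilings is either empty or the image of a computable narrow function.
\end{enumerate}
\end{theorem}

The difficulty is to produce \emph{all} the tilings. In a hierarchical tiling, each level is a grid of macro-tiles which can be shifted with respect to the previous level. In the usual constructions, finding out which level a cell works for requires reading arbitrarily many of these offsets, and a narrow function cannot do that.

A simple example shows the way out. Consider a wide horizontal strip containing wires that may end only near its left and right sides, and let it store one bit: the parity of the number of wires running through it. This bit can be flipped by adding one horizontal line, and the same line works if the strip is slightly translated. Now let a vertical strip cross the horizontal one. The parity of the number of crossings is the product of the two bits, wherever the wires are. So local rules can impose quadratic equations, and hence arbitrary computations, on bits that are stored at no particular place.

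We build macro-tiles in this way. The input of the generation procedure proposes a content for every level of the hierarchy. When two consecutive levels disagree, the macro-tile at fault is rewritten along a thin cross whose position is fixed in advance. This modifies some tiles, whose own macro-tiles are rewritten in turn, and so on down to level~$0$. The main work is to prevent the dependencies from accumulating on the way down. Finally, we let the number of layers double from one level to the next, which leaves room for an infinite computation although all the tiles have bounded size.

The self-simulation follows the fixed-point method of Durand, Romashchenko and Shen \cite{DRS12}, which goes back to G\'acs \cite{Gacs01}. Storing a bit as a class of wires modulo~$2$ is familiar from topological codes \cite{Kitaev03}. Narrow functions onto sets of finite words are known as~$\mathrm{NC}^0$ proof systems, and the idea of guessing intermediate values along a tree and repairing the wrong guesses comes from that literature \cite{BDK13,KLMS16}. Local generation has been further studied for finite languages \cite{Hoyrup25} and for procedural content generation \cite{NA26}. Local \emph{growth} of aperiodic tilings, as in \cite{FG22}, is a different problem, because the tiles are placed one after the other.

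Section \ref{sec_main} states the general theorem behind Theorem \ref{thm_intro}, and Section \ref{sec_flows} gives two facts about wires. We define the tileset in Section \ref{sec_tileset} and the generation procedure in Section \ref{sec_procedure}, and prove in Section \ref{sec_narrow} that the procedure is narrow. Section \ref{sec_app} contains the applications and Section \ref{sec_future} some questions. A classical lemma on Boolean functions is recalled in Appendix \ref{sec_back}.

\section{Local generation}\label{sec_main}
\subsection{Preliminaries}
We place Wang tiles at the vertices of the grid graph~$\Z^2$, so that a tiling is a coloring of its edges. The set of tilings by a tileset~$\tau$ is~$X_\tau$. The tileset is \textbf{aperiodic} if~$X_\tau$ is non-empty and none of its elements has a non-zero period. We write~$|p|$ for the maximum norm. \textbf{Direction}~$1$ is horizontal, direction~$2$ is vertical, and~$e_1,e_2$ are the corresponding unit vectors.

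Let~$A,A'$ be finite and~$I,J$ countable. Following \cite{FH24}, a function~$f:A^I\to A'^J$ is \textbf{narrow} if there is~$r$ such that each coordinate of~$f(a)$ depends on at most~$r$ coordinates of~$a$. The class~$\nar$ consists of the compact sets that are countable unions of images of narrow functions. We will always obtain the image of a single function.

A \textbf{pointed tileset}~$\sigma$ is a Wang tileset with a distinguished tile. We denote by~$Y_\sigma$ the set of tilings of the quadrant~$\N^2$ having this tile at the origin.

\subsection{The main theorem}
The set~$Y_\sigma$ is not required to be shift-invariant, so it is often very easy to generate. For instance, it can be a singleton containing the run of a Turing machine. Our main result removes the origin while preserving local generation.

\begin{theorem}[Removing the origin]\label{thm_main}
From a pointed tileset~$\sigma$ one can compute a Wang tileset~$\tau$ such that:
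\begin{enumerate}
\item No element of~$X_\tau$ has a non-zero period,
\item There are computable maps~$X_\tau\to Y_\sigma$ and~$Y_\sigma\to X_\tau$,
\item If~$Y_\sigma$ is the image of a narrow function, then so is~$X_\tau$. The second function is computable if the first one is.
\end{enumerate}
\end{theorem}

\subsection{Labellings}
We first move from the quadrant to a graph that fits the hierarchy. It is the binary tiling of the hyperbolic plane, where origin-constrained tilings were studied by Robinson \cite{Robinson78}.

A \textbf{node} is a pair~$(i,s)$ with~$i\in\N$ and~$s\in\Z/2^{i+2}\Z$. Its predecessor is~$(i,s-1)$ and its children are~$(i+1,2s+\epsilon)$ for~$\epsilon\in\{0,1\}$. Let~$\Sigma$ be a finite set of \textbf{letters}, with a subset~$\Sigma_0$ and three binary relations~$R,R_0,R_1$. A \textbf{labelling} is a map~$\lambda$ from nodes to letters such that
\begin{equation*}
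\lambda_{0,s}\in\Sigma_0,\qquad(\lambda_{i,s-1},\lambda_{i,s})\in R,\qquad(\lambda_{i,s},\lambda_{i+1,2s+\epsilon})\in R_\epsilon.
\end{equation*}

\begin{lemma}\label{lem_label}
From~$\sigma$ one can compute~$\Sigma,\Sigma_0,R,R_0,R_1$ such that the set~$\Lambda$ of labellings is the image of~$Y_\sigma^4$ under a computable bijection with computable inverse, in which each letter depends on at most two tiles.
\end{lemma}
\begin{proof}
The nodes form four binary trees, each of which will code one tiling. In one tree, number the nodes of level~$i$ by~$0\leq s<2^i$. The node~$s$ stands for the point~$(k,i-k)$, where~$k$ is the number of binary digits of~$s$ (so~$k=0$ for~$s=0$). Give it the mark~$0$ if~$s=0$, the mark~$1$ if~$s$ is a power of two, and the mark~$2$ otherwise. The marks can be enforced, because the children of nodes marked~$0,1,2$ are marked~$01,12,22$ respectively.

The letter of a node consists of its mark, a tile, and a copy of the tile of its parent. At the root both tiles are the distinguished one. A node marked~$2$ must have the same tile as its predecessor, so that the tile only depends on the point. The tile of a node marked~$1$ or~$2$ must fit to the right of the tile of its parent. For a node marked~$1$, the tile of its predecessor must fit above the tile of its parent. These are all the matching conditions of the quadrant.
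\end{proof}

From now on~$\Sigma,\Sigma_0,R,R_0,R_1$ are fixed.

\section{Flows}\label{sec_flows}
All bits are added in~$\F_2$. A \textbf{flow}~$\phi$ is a finitely supported function from the edges of~$\Z^2$ to~$\F_2$. We identify it with its support, and say that it \textbf{lies in} a set of vertices if that set contains the endpoints of all its edges. Its boundary~$\partial\phi(p)$ is the sum of its values on the four edges~$p^\rightarrow,p^\uparrow,p^\leftarrow,p^\downarrow$ at~$p$. We write~$\delta_p$ for the indicator function of~$p$.

A boundary always has sum~$0$. Conversely, in a finite connected graph, every function on the vertices with sum~$0$ is the boundary of a flow in that graph: join the points of its support in pairs. We will use these two facts without further mention.

The \textbf{crossing function} of two flows is
\begin{equation*}
(\phi\times\psi)(p)=\phi(p^\rightarrow)\psi(p^\downarrow)+\phi(p^\uparrow)\psi(p^\leftarrow).
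\end{equation*}
It counts the intersections of~$\phi$ with the translate of~$\psi$ by~$(\frac12,\frac12)$.

\begin{lemma}[Counting crossings]\label{lem_cross}
Let~$L\geq2$ and~$T=[-2L,2L]^2$. Assume that~$\partial\phi$ and~$\partial\psi$ vanish on~$T$, that the edges of~$\phi$ meeting~$T$ lie in~$\Z\times[-L,L]$, and that the edges of~$\psi$ meeting~$T$ lie in~$[-L,L]\times\Z$. Define the fluxes~$\alpha=\sum_{|k|\leq L}\phi((0,k)^\rightarrow)$ and~$\beta=\sum_{|k|\leq L}\psi((k,0)^\downarrow)$. Then~$\sum_{p\in T}(\phi\times\psi)(p)=\alpha\beta$.
\end{lemma}
\begin{proof}
Add to~$\phi$ the four edges of the unit square with lower left corner~$q\in[-L-1,L]\times[-L,L-1]$. This preserves the assumptions and~$\alpha$, and changes the sum by~$\partial\psi(q)=0$. By such additions we can remove from~$\phi$ all the horizontal edges meeting~$[-L,L]^2$, except in row~$0$. As~$\partial\phi=0$, the flow~$\phi$ then has no vertical edge in~$[-L,L]^2$, and equals~$\alpha$ along row~$0$ there. The sum is now~$\alpha\beta$.
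\end{proof}

\section{The tileset}\label{sec_tileset}
Let~$N$ be a large integer, to be chosen in Lemma \ref{lem_fixed}. The colors will be binary words of a fixed length~$B=O(\log N)$.

Let~$h$ be a multiple of~$4$. A \textbf{stack} of height~$h$ gives a color to each edge of~$\Z^2$ in each \textbf{layer}~$s\in\Z/h\Z$. A \textbf{site} is a pair~$(p,s)$ made of a vertex and a layer. It \textbf{reads} eight colors: those of the four edges at~$p$, in layers~$s$ and~$s-1$. We are going to define when a site is valid, in such a way that a valid stack of height~$h$ encodes a valid stack of height~$2h$.

\subsection{Macro-cells}
Let
\begin{equation*}
M=N\begin{pmatrix}101&100\\100&99\end{pmatrix},\qquad\text{so that}\quad M\Z^2=N\Z^2\quad\text{and}\quad|M^{-1}p|\leq\frac{201}{N}|p|.
\end{equation*}
Fix an \textbf{offset}~$d\in[0,N-1]^2$. Each site~$(j,u)\in\Z^2\times\Z/2h\Z$ of the encoded stack is represented by two \textbf{macro-cells}~$g=(j,u,\theta)$, one for each direction~$\theta\in\{1,2\}$. Write~$u=2s+\epsilon$ with~$\epsilon\in\{0,1\}$. We say that~$g$ is \textbf{hosted} by layer~$s$, and define its \textbf{anchor} and its \textbf{center} by
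\begin{equation*}
a_g=Mj+(\epsilon+\theta)(100N,100N),\qquad o_g=a_g+d.
\end{equation*}
Macro-cells share Boolean variables, called \textbf{public}, along three kinds of \textbf{links}, all hosted by the same layer as~$(j,u,\theta)$:
\begin{itemize}
\item The \emph{planar link} joins~$(j,u,\theta)$ to~$(j+e_\theta,u,\theta)$. Its~$B$ variables stand for the color of the edge~$\{j,j+e_\theta\}$ in layer~$u$.
\item The \emph{layer link} joins~$(j,u,\theta)$ to~$(j,u+1,\theta)$. Its~$2B$ variables stand for the colors of the two edges of direction~$\theta$ at~$j$ in layer~$u$.
\item The \emph{inner link} joins~$(j,u,1)$ to~$(j,u,2)$. Its variables are described in Lemma \ref{lem_fixed}.
\end{itemize}
The two ends of a link can be ordered as~$g,g'$ so that~$o_{g'}-o_g\in[99N,101N]^2$. This diagonal position is the reason for the choice of~$M$. The variables of the link are \textbf{horizontal} at~$g$ and \textbf{vertical} at~$g'$.

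Each macro-cell also has \textbf{private} variables, each of them horizontal or vertical, and a system of equations of the form
\begin{equation*}
E:\quad\sum_{xy\in E}xy=b_E,
\end{equation*}
where the sum is non-empty,~$x$ is horizontal and~$y$ is vertical. Every product contains a private variable, and every variable occurs in at most five equations of the system. The variables and equations of the system have distinct \textbf{indices} in~$[1,n]$, where~$n\leq N/10^9$. The system only depends on~$(\epsilon,\theta)$, except that the constants~$b_E$ also depend on a letter attached to the host layer.

\subsection{Names and their laws}
A \textbf{name} is a variable or an equation of a macro-cell. Its \textbf{users} are the one or two macro-cells to which it belongs. It is hosted by the same layer as its link if it is public, and as its user otherwise. The names are grouped into \textbf{bundles}: the variables of each link form a bundle, and each macro-cell has three more, made of its private horizontal variables, its private vertical variables and its equations.

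Let
\begin{equation*}
H_g=o_g+[-300N,300N]\times[-5N,5N],\qquad T_g=o_g+[-10N,10N]^2,
\end{equation*}
and let~$V_g$ be~$H_g$ turned by a right angle around~$o_g$. The two \emph{ends} of~$H_g$ or~$V_g$ consist of its points at distance at least~$200N$ from~$o_g$. Each name has a \textbf{region}, and each variable has two \textbf{ports}:
\begin{itemize}
\item An equation of~$g$ has region~$T_g$. If its index is~$k$, we put~$p_E=o_g+(8N+k,8N)$.
\item A private variable of~$g$ has region~$H_g$ if it is horizontal and~$V_g$ if it is vertical. Its ports are the two ends.
\item A public variable that is horizontal at~$g$ and vertical at~$g'$ has region~$H_g\cup V_{g'}$. Its ports are the left end of~$H_g$ and the upper end of~$V_{g'}$.
\end{itemize}
In the last case~$H_g$ and~$V_{g'}$ cross each other, far from~$T_g$ and~$T_{g'}$.

Each name~$\nu$ will carry a flow~$\phi_\nu$ lying in its region. The \textbf{laws} of a variable~$x$ and of an equation~$E$ of~$g$ are
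\begin{align}
\partial\phi_x&=0&&\text{outside the ports of }x,\label{eq_var}\\
\partial\phi_E&=\sum_{xy\in E}\phi_x\times\phi_y+b_E\delta_{p_E}&&\text{on }T_g.\label{eq_eq}
\end{align}
The \textbf{value} of a flow satisfying \eqref{eq_var} is the sum of its boundary over either port. It is also its flux through~$T_g$ for each user~$g$. Summing \eqref{eq_eq} over~$T_g$ and applying Lemma \ref{lem_cross} shows that \emph{if the laws hold, then the values of the flows solve the equations}.

\subsection{Valid sites}
The color of an edge consists of a \textbf{coordinate}, a letter and~$m$ \textbf{slots}. The coordinate is meant to be~$p-d$ modulo~$N$, where~$p$ is the left or lower endpoint. A slot consists of a \textbf{label} and a \textbf{bit}. A label is either blank or a name hosted by the layer of the color. The name is described through a fixed one of its users, by giving~$\epsilon$, $\theta$, the index and the position of the center relative to the edge. This takes~$O(\log N)$ bits.

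A color is \textbf{legal} if it has this format, the region of each name in it contains the edge, and at most five slots are labelled by names of any one bundle. The number of bundles of one layer whose region contains a given edge is bounded by an absolute constant. We let~$m$ be five times this constant, so~$m$ does not depend on~$N$. The flow~$\phi_\nu$ on an edge is, by definition, the sum of the bits of the slots labelled~$\nu$.

\begin{definition}[Valid site]
A site~$(p,s)$ is \textbf{valid} if:
\begin{enumerate}
\item[(V1)] Its eight colors are legal and their coordinates come from a single offset, the four colors of each layer have the same letter, and the letters of layers~$s-1$ and~$s$ are related by~$R$,
\item[(V2)] The laws of all the names hosted by layer~$s$ hold at~$p$.
\end{enumerate}
A stack is valid if all its sites are.
\end{definition}
The laws in (V2) only involve names hosted by layers~$s$ and~$s-1$, and the coordinate locates~$p$ relative to the centers. So validity is a property of the eight colors, which does not depend on~$p$, $s$ or~$h$.

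\begin{definition}[The tileset~$\tau$]
The tiles of~$\tau$ are the colorings of the four edges at a vertex, in four layers, such that the four sites are valid and the letters belong to~$\Sigma_0$.
\end{definition}
Thus~$X_\tau$ is the set of valid stacks of height~$4$ with letters in~$\Sigma_0$.

\subsection{The equations}
The systems of equations will check that the encoded site is valid. They must do so without mixing the bits of unrelated slots, and for this we use an auxiliary witness.

Let~$v_1,\ldots,v_{8m}$ be the bits of the slots read by a site. The direction of a slot is that of its edge. Once the rest of the colors is fixed, each law in (V2) says that a polynomial of degree at most~$2$ in the~$v_\ell$ vanishes. The number of these polynomials that are non-zero is bounded by an absolute constant~$m'$.

A \textbf{table} is a list of polynomials of degree at most~$2$ in the~$v_\ell$, called \textbf{rows}. It has~$m'$ \emph{ordinary} rows, of direction~$1$, and one \emph{reserved} row~$(\ell,\theta)$ of direction~$\theta$ for each slot~$\ell$ and each~$\theta$. Only vertical slots may occur in a row of direction~$2$. Let~$\mu_{\rho\ell}=1$ if slot~$\ell$ occurs in row~$\rho$, and let~$\mu_\ell=1$ if it occurs in some row of direction~$1$. Otherwise these bits are~$0$.

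The \textbf{control data} consist of the table and of everything in the eight colors except the~$v_\ell$. They are \textbf{correct} if (V1) holds and each law is a sum of rows. A table \textbf{certifies} the site if the control data are correct and all the rows vanish on the bits. Clearly, a site is valid if and only if some table certifies it.

\begin{lemma}[Fixed point]\label{lem_fixed}
One can compute~$N$ and systems of equations as above such that the following hold for the two macro-cells of each site~$(j,u)$, where~$u=2s+\epsilon$ and layer~$s$ has letter~$a$.
\begin{enumerate}
\item In any solution of the two systems, the links to layer~$u+1$ carry the same colors as the planar links. Together with the colors on the links to layer~$u-1$ they form a valid site, whose letter~$a'$ in layer~$u$ satisfies~$(a,a')\in R_\epsilon$.
\item The letter~$a$, eight colors and a table determine a \textbf{canonical value}~$\val(x)$ for every variable. These values put the given colors on the planar and layer links. They solve the two systems if the table certifies the site and~$(a,a')\in R_\epsilon$.
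\item For an equation~$E$, let~$\val(E)$ be the list of the canonical values of its variables. For each name~$\nu$, $\val(\nu)$ is a fixed function of one of the following:
\begin{enumerate}
\item The control data and~$a$.
\item The bits~$v_\ell$, $\mu_\ell$ and~$(\mu_{\rho\ell})_\rho$ of one slot~$\ell$. In this case either all the users of~$\nu$ have the direction of~$\ell$, or~$\ell$ is vertical and~$v_\ell$ only enters through~$\mu_\ell v_\ell$.
\item One row~$\rho$ and the bits occurring in it. In this case~$\nu$ has one user, which has the direction of~$\rho$.
\end{enumerate}
\end{enumerate}
\end{lemma}
\begin{proof}
We give each macro-cell a circuit made of inputs, constants, copies, sums and products, with fan-in and fan-out at most~$2$, in which some gates are required to output~$0$.

The inner link carries the control data, and a variable~$w_\ell$ for each vertical slot. The macro-cell of direction~$\theta$ receives the four colors of direction~$\theta$ from its planar links and from layer~$u-1$. It checks, one bit at a time, that they agree with the control data and that the right colors are sent to layer~$u+1$. It computes the~$\mu_\ell$ and~$\mu_{\rho\ell}$ from the table. The macro-cell of direction~$2$ checks that~$w_\ell=\mu_\ell v_\ell$, and the other one uses~$w_\ell$ in place of~$v_\ell$ for vertical slots. For each row~$\rho$ of its direction, a macro-cell first computes the products~$\mu_{\rho\ell}v_\ell$, then evaluates~$\rho$ on them and requires the result to be~$0$. Finally, the macro-cell of direction~$1$ has a \emph{control circuit}, which checks that the control data are correct and that~$(a,a')\in R_\epsilon$. The letter~$a$ is supplied by constant gates.

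To turn a circuit into equations, give each gate~$\gamma$ two private variables~$x_\gamma$ (horizontal) and~$y_\gamma$ (vertical), with the equation~$x_\gamma+y_\gamma=0$. A product of~$\gamma'$ and~$\gamma''$ is expressed by~$x_\gamma+x_{\gamma'}y_{\gamma''}=0$. The other gates, the inputs and the requirements are expressed by affine equations. Give each of these equations two new private variables with the equation~$x^*y^*=1$, and multiply each linear term by~$x^*$ or~$y^*$. The resulting system has the required form. The canonical values are obtained by evaluating the circuits, and items 1 to 3 can be read off their description.

It remains to define the control circuit, which is self-referential: correctness depends on the laws, hence on the equations. We proceed as in \cite{DRS12}. For a Turing machine~$\mathcal{M}$, let~$\mathcal{E}(\mathcal{M},N)$ be the systems above in which the control circuit is the tableau of~$\lceil N^{1/4}\rceil$ steps of~$\mathcal{M}$, required to accept. The input of~$\mathcal{M}$ consists of its own description, $N$, $\epsilon$, $a$ and the control data, and has length~$O(\log N)$. The tableau is a square array of copies of one circuit that only depends on~$\mathcal{M}$. So for fixed~$\mathcal{M}$ one has~$n=O(N^{1/2})$, and in time polynomial in~$\log N$ one can find the variable or equation with a given index, and the equations containing a given variable.

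The table has bounded size. Hence there is a machine~$\mathcal{M}_0$ which, given~$\mathcal{M}$, $N$, $\epsilon$, $a$ and control data, performs the required check relative to~$\mathcal{E}(\mathcal{M},N)$, and which for fixed~$\mathcal{M}$ runs in time polynomial in~$\log N$. Take~$\mathcal{M}=\mathcal{M}_0$. For large~$N$, the machine halts within~$N^{1/4}$ steps on all control data, and~$n\leq N/10^9$. Such an~$N$ can be found by exhaustive search, and the systems~$\mathcal{E}(\mathcal{M}_0,N)$ satisfy the lemma.
\end{proof}

\subsection{Decoding}
A valid stack~$c$ of height~$h$ has a unique offset and one letter per layer, and its flows obey the laws. The values of the flows solve the equations. By Lemma \ref{lem_fixed}, the values on the planar links therefore form a valid stack~$D(c)$ of height~$2h$, and the letters of~$c$ and~$D(c)$ are related by~$R_0$ and~$R_1$.

\begin{proposition}\label{prop_decode}
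If~$c\in X_\tau$, then the letters of the stacks~$D^i(c)$ form a labelling, which is computable from~$c$. Moreover,~$c$ has no non-zero period.
\end{proposition}
\begin{proof}
The first assertion follows from the previous paragraph. A period~$q$ of a valid stack~$c$ preserves the coordinates, so~$q\in N\Z^2=M\Z^2$ and~$M^{-1}q$ is a period of~$D(c)$. If~$q\neq0$ then~$0<|M^{-1}q|<|q|$, and iterating gives a contradiction.
\end{proof}

\section{The generation procedure}\label{sec_procedure}
From a labelling~$\lambda$ and a family of free inputs, we build a valid stack~$c_i$ of height~$2^{i+2}$ for each \textbf{level}~$i\in\N$. Its layer~$s$ has letter~$\lambda_{i,s}$. The output is~$c_0$. The macro-cells of level~$i$ are drawn in~$c_i$ and represent the sites of level~$i+1$.

\subsection{Crosses}
Each macro-cell~$g$ has three \textbf{crosses}~$(g,t)$, $t\in\{0,1,2\}$. The cross~$(g,t)$ is the union of two \textbf{lanes},
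\begin{equation*}
a_g+[-400N,400N]\times J\qquad\text{and}\qquad a_g+J\times[-400N,400N],
\end{equation*}
where~$J\subseteq[N/4,3N/4]$ is an interval of~$3n$ integers. For~$g=(j,u,\theta)$, the interval depends on~$t$, on~$\theta$, on~$u$ modulo~$8$ and on~$a_g$ modulo~$1000N$, and different data get disjoint intervals. There is enough room because~$n\leq N/10^9$.

The crosses do not depend on the offset. Whatever the offset is, the lanes of~$g$ stay within distance~$N$ of the two axes through~$o_g$. So they meet the region of each name of~$g$ in rectangles that have the full width of the lane and avoid its short sides. They do not meet~$T_{g'}$ if~$g'$ is linked to~$g$.

A cross is \textbf{close to layer~$s$} if its macro-cell has~$u\in\{2s-2,\ldots,2s+2\}$. This covers the crosses of all the users of the names hosted by layers~$s-1$ and~$s$. By the choice of the intervals,
\begin{equation}\label{eq_disjoint}
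\text{distinct crosses close to the same layer have disjoint lanes in each direction.}
\end{equation}

\begin{lemma}[No infinite ascent]\label{lem_ascent}
There is no infinite sequence~$p_0,p_1,\ldots$ such that each~$p_k$ lies in a cross of a macro-cell of the form~$(p_{k+1},u,\theta)$.
\end{lemma}
\begin{proof}
The anchors belong to~$N\Z^2$, so~$|p_k|\geq N/4$. Also~$|p_k-Mp_{k+1}|\leq700N$. As~$N\geq10^9$, we get~$|p_{k+1}|\leq\frac{201}{N}(|p_k|+700N)<|p_k|$.
\end{proof}

Number the~$3n$ parallel lines of a lane of~$g$ in order. For the name of index~$k$ in the system of~$g$, lines~$k$ and~$2n+k$ are its \textbf{collectors} and line~$n+k$ is its \textbf{track}. Lines~$n+1$ to~$2n$ form the \textbf{core} of the lane.

\subsection{The draft}
The inputs of level~$i$ are:
\begin{itemize}
\item An offset,
\item For each bundle, a flow for each of its names, lying in its region and obeying \eqref{eq_var} in the case of variables, such that no edge is used by more than five of these flows,
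\item For each edge and each layer, a suggested color.
\end{itemize}
The flows of a bundle are described relative to the center of a user. Each input is thus a choice from a list of bounded length, and we code all of them by symbols of one finite alphabet~$A$.

A macro-cell~$g$ is \textbf{sound} if the input flows obey \eqref{eq_eq} for all its equations. The \textbf{draft flows} are the input flows, modified as follows for each unsound~$g$. The flows of its private variables are erased, so that all the crossing terms in its laws vanish. The flow of an equation~$E$ is erased if~$b_E=0$. If~$b_E=1$, it is replaced by the vertical segment from~$p_E$ to the first horizontal collector of~$E$ in the cross~$(g,0)$.

The \textbf{draft color} of an edge is the suggested color, provided that it is legal, has the right coordinate and letter, and codes the draft flows. Otherwise it is the first color with these properties. There is one, by the choice of~$m$.

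\subsection{Alarms}
A site~$(j,u)$ of level~$i+1$ \textbf{raises an alarm} if one of its two macro-cells is unsound, or if the values of the draft flows on one of their planar or layer links differ from the corresponding draft colors of level~$i+1$.

\begin{definition}[Active cross]
Let~$g=(j,u,\theta)$ be a macro-cell of level~$i$. The cross~$(g,0)$ is \textbf{active} if~$(j,u)$ raises an alarm. For~$t\in\{1,2\}$, the cross~$(g,t)$ is active if~$j$ lies in the lane of direction~$t$ of an active cross of level~$i+1$ close to layer~$u$.
\end{definition}
By \eqref{eq_disjoint}, the second clause refers to at most one cross, which does not depend on the inputs. By Lemma \ref{lem_ascent} the recursion terminates. Hence
\begin{equation}\label{eq_alarm}
\text{each cross is never active, or is active exactly when one fixed site raises an alarm.}
\end{equation}

A site~$(p,s)$ is \textbf{dirty} if~$p$ lies in an active cross of the same level close to layer~$s$. A macro-cell is \textbf{rewritten} if it has an active cross, that is, if the site it represents is dirty or raises an alarm. In particular, the two ends of an inner link are rewritten together. A rewritten macro-cell of direction~$\theta$ \textbf{selects} the first active cross among~$(g,\theta)$, $(g,3-\theta)$, $(g,0)$. The \textbf{mode} of a macro-cell records which cross it selects, if any.

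\subsection{Rerouting}
A name without a rewritten user keeps its draft flow. For the other names, the final flow will be the sum of a \emph{cold} flow, which closes up the draft flow and is defined from the draft and the modes, and a \emph{hot} flow, which carries the new values along the tracks. All the choices below are made by a fixed rule from the data mentioned.

Let~$\nu$ have a rewritten user, and let~$U$ be the union of the crosses selected by its users. To \textbf{cut} a flow lying in the region of~$\nu$, delete its edges with both endpoints in~$U$. Each remaining edge with an endpoint in~$U$ enters a lane perpendicularly through a long side. Extend it in a straight line to the nearest collector of~$\nu$, and call the extension a \textbf{stub}. The stubs lie in the region, and avoid the cores and the intersections of the lanes of~$U$. Nothing changes at the vertices outside~$U$, and inside~$U$ the boundary of the cut flow is supported on the collectors of~$\nu$.

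\subsubsection{Variables}
Let~$x$ be a variable. If a rewritten user sees~$x$ as horizontal, then the core of its selected vertical lane is a \textbf{barrier} of~$x$, and symmetrically. We define a path~$P_x$ along the tracks of~$x$, which goes once through each barrier.
\begin{itemize}
\item If all the users are rewritten, then~$P_x$ is a \textbf{long path} from one port to the other. It follows the track of~$x$ in the appropriate direction for each user, turning where the two tracks meet if~$x$ is public. Its endpoints are at distance~$250N$ from the corresponding anchors.
\item If only one of two users is rewritten, then~$P_x$ is a \textbf{bridge}. It is the part of the track that goes through the barrier, between the two collectors of~$x$ parallel to the barrier.
\end{itemize}

\begin{lemma}[Cold flow of a variable]\label{lem_coldvar}
By adding edges of the collectors of~$x$ to its cut draft flow, one can obtain a flow~$\phi^\cold_x$ that lies in the region, touches no barrier, and has the following property. The flow~$\phi^\cold_x+\alpha P_x$ obeys \eqref{eq_var} and has value~$\alpha$, for both bits~$\alpha$ if~$P_x$ is long, and for~$\alpha$ equal to the value of the draft flow if~$P_x$ is a bridge.
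\end{lemma}
\begin{proof}
Let~$\alpha_0$ be the value of the draft flow. Outside the ports, we need~$\partial\phi_x^\cold$ to vanish, except that it must equal~$\alpha_0$ at the two ends of a bridge. The value of~$\phi^\cold_x+\alpha P_x$ is then its flux through a barrier, which is~$\alpha$.

The cut flow touches no barrier. Removing the barriers splits the region into two or three parts, which we treat separately. In one part, let~$\Gamma$ be the union of the collectors of~$x$. It is connected. Indeed, next to each barrier there is a collector parallel to it, which meets both collectors of the other lane of the same cross. In a part lying between two barriers, the horizontal lane of one user also crosses the vertical lane of the other.

In the part, the boundary of the cut flow has sum~$0$ and is supported on~$\Gamma$ and on the port, if there is one. There are three cases.
\begin{itemize}
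\item $\Gamma$ meets a port. Then a flow in~$\Gamma$ can give the boundary any prescribed values on the rest of~$\Gamma$.
\item The part lies between two barriers. It has no port, so a flow in~$\Gamma$ cancels the boundary.
\item The part has a port that is disjoint from~$U$. This only happens for a bridge. The boundary still has sum~$\alpha_0$ on that port, hence on~$\Gamma$, and a flow in~$\Gamma$ moves it to the end of the bridge.\qedhere
\end{itemize}
\end{proof}

Let~$xy$ be a product in an equation of a rewritten macro-cell~$g$. In~$T_g$, the path~$P_y$ lies in the barrier of~$x$ and conversely, and the two paths cross at one vertex~$r_{xy}$. So, on~$T_g$,
\begin{equation}\label{eq_split}
(\phi^\cold_x+\alpha P_x)\times(\phi^\cold_y+\beta P_y)=\phi^\cold_x\times\phi^\cold_y+\alpha\beta\,\delta_{r_{xy}}.
\end{equation}
Taking~$\alpha,\beta$ as in Lemma \ref{lem_coldvar} and applying Lemma \ref{lem_cross}, we obtain
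\begin{equation}\label{eq_even}
\sum_{p\in T_g}(\phi^\cold_x\times\phi^\cold_y)(p)=0.
\end{equation}

\subsubsection{Equations}
Let~$E$ be an equation of a rewritten macro-cell~$g$, with selected cross~$U$. If~$g$ is unsound and~$b_E=1$, first extend the draft segment along its collector in the active cross~$(g,0)$, up to the first vertical collector of~$E$ in~$U$. In all cases, the flow now obeys \eqref{eq_eq} on~$T_g\setminus U$ with respect to the draft flows of the variables. Let~$\phi'_E$ be the result of cutting it.

Let~$\Gamma_E$ be the union, inside~$T_g$, of the collectors of~$E$ and of its variables. Let~$G_E$ be the union, inside the intersection of the two lanes, of the horizontal tracks of its horizontal variables and the vertical tracks of its vertical variables. Both graphs are connected. They share a vertex~$q_E$, which we take on a horizontal track of~$G_E$ and on the first vertical collector of~$E$.

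\begin{lemma}[Cold flow of an equation]\label{lem_coldeq}
By adding edges of~$\Gamma_E$ to~$\phi'_E$, one can obtain a flow~$\phi^\cold_E$ such that, on~$T_g$,
\begin{equation*}
\partial\phi^\cold_E=\sum_{xy\in E}\phi^\cold_x\times\phi^\cold_y+b_E(\delta_{p_E}+\delta_{q_E}).
\end{equation*}
\end{lemma}
\begin{proof}
Consider the difference between~$\partial\phi'_E$ and the right-hand side. It vanishes on~$T_g\setminus U$, where the cold flows of the variables agree with their draft flows. At a vertex of~$U$, a crossing of~$\phi^\cold_x$ and~$\phi^\cold_y$ needs one horizontal and one vertical edge. One of the two runs along a lane, so it belongs to a collector of~$x$ or~$y$. The difference is therefore supported on~$\Gamma_E$. It has sum~$0$ by \eqref{eq_even}.
\end{proof}

For each product of~$E$, fix a path~$P_{E,xy}$ in~$G_E$ from~$r_{xy}$ to~$q_E$, depending only on the mode of~$g$.

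\subsection{The final stacks}
The \textbf{final flows} of the names with a rewritten user are
\begin{equation*}
\phi_x=\phi^\cold_x+\val(x)P_x,\qquad\phi_E=\phi^\cold_E+\sum_{xy\in E}\val(x)\val(y)P_{E,xy}.
\end{equation*}
Here the canonical values are taken from the final colors and the table of the represented site at the next level. We now define these colors and tables.

\paragraph{Colors.} The second terms of the final flows are stored in \textbf{hot slots}, which are present even when their bit is~$0$. A variable~$x$ gets the first slot on each edge of~$P_x$. An equation~$E$ gets a slot on each edge of~$G_E$: on the track of~$x$, it gets slot~$1+k$ if it is the~$k$th equation containing~$x$. By \eqref{eq_disjoint}, no slot is requested twice.

Each color is read by four sites. If one of them is not dirty, then the final color is the draft color. Otherwise we fill the hot slots, and add one slot with bit~$1$ for each name whose cold flow uses the edge (or whose draft flow does, if it has no rewritten user). The remaining slots are blank.

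These colors code the final flows. Indeed, all the modifications and hot slots of a name lie in active crosses of its users, where the four sites are dirty. They are also legal. For a given bundle, an edge of~$U$ that is not parallel to a lane containing it only carries the stubs of the at most five flows entering in its row or column. An edge of a collector or a track carries at most one variable, or at most five equations. The extended draft segments of an unsound macro-cell have no edge in common.

\paragraph{Tables.} Let~$\nu$ be hosted by layer~$s$ and have a hot slot at~$p$. Its \textbf{hot row} at the site~$(p,s)$ is defined as follows.
\begin{itemize}
\item For a variable~$x$, it is the sum of the two hot bits of~$x$ if~$p$ is an inner vertex of~$P_x$. At an end of a bridge it is the hot bit plus the value of the draft flow. At an end of a long path, where there is no law, it is~$0$.
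\item For an equation~$E$, it is the sum of the non-constant monomials of its law that are made of hot bits only, plus~$b_E$ if~$p=q_E$.
\end{itemize}
We put the hot row in the reserved row~$(\ell,\theta)$ for each hot slot~$\ell$ of~$\nu$ at~$p$, where~$\theta=1$ if a horizontal slot occurs in it and~$\theta=2$ otherwise. The other reserved rows are~$0$. Each non-zero law gives one ordinary row, which is the law plus the hot row of the same name, if there is one. The remaining rows are~$0$. The control data are then correct.

\emph{No hot bit occurs in an ordinary row.} Indeed, let~$xy$ be a product of an equation of~$g$. A vertex of~$T_g$ with a hot slot of~$y$ lies in the barrier of~$x$, where all the slots labelled~$x$ are hot, and symmetrically. So no monomial mixes a hot bit with another kind of bit.

Everything but the hot bits has been defined without using canonical values. A hot bit in a cross of~$g$ is defined from the site represented by~$g$. By Lemma \ref{lem_ascent} this recursion terminates, so the stacks~$c_i$ are well defined. They are computable from~$\lambda$ and the inputs.

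\begin{proposition}[Correctness]\label{prop_correct}
The output~$c_0$ always belongs to~$X_\tau$, and every element of~$X_\tau$ is an output.
\end{proposition}
\begin{proof}
Suppose that~$P_x$ is a bridge. Then~$x$ belongs to a planar or layer link, and one of its users represents a site that is not dirty and raises no alarm. The final colors of that site are its draft colors, and they agree with the draft flow of~$x$. So~$\val(x)$ is the value of the draft flow. By Lemma \ref{lem_coldvar}, all the variables therefore obey \eqref{eq_var}, and their hot rows vanish.

If~$g$ is not rewritten, then it is sound and the flows of its names are unchanged on~$T_g$, so its equations obey \eqref{eq_eq}. If~$g$ is rewritten, then \eqref{eq_split} and Lemma \ref{lem_coldeq} show that both the hot row of an equation~$E$ and the difference between the two sides of \eqref{eq_eq} evaluate to
\begin{equation*}
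\Big(b_E+\sum_{xy\in E}\val(x)\val(y)\Big)\delta_{q_E}.
\end{equation*}
So if a site~$(p,s)$ is not certified by its table, then~$p$ lies in a cross of a macro-cell whose canonical values violate an equation. By Lemma \ref{lem_fixed}, the site represented by that macro-cell is not certified either. Repeating this argument contradicts Lemma \ref{lem_ascent}. Hence all the sites are certified, and~$c_0\in X_\tau$.

Conversely, let~$c\in X_\tau$. Take the labelling of Proposition \ref{prop_decode}, and let the inputs of level~$i$ be the offset, flows and colors of~$D^i(c)$. All the macro-cells are sound, the draft colors are those of~$D^i(c)$, and there is no alarm. So no site is dirty, and~$c_0=c$.
\end{proof}

\section{The procedure is narrow}\label{sec_narrow}
Assume that~$Y_\sigma$ is the image of a narrow function. By Lemma \ref{lem_label}, so is~$\Lambda$. We add the inputs of that function to those of the procedure, and obtain a map~$f$ from a product~$A^I$ onto~$X_\tau$.

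Say that a quantity is \textbf{local} if it depends on a number of inputs that is bounded independently of the level, the layer and the position. The letters, the draft flows, the draft colors and the alarms are local. By \eqref{eq_alarm}, so are the activity of a cross and the mode of a macro-cell. The \textbf{cold data} of a site consist of its control data, the set of its hot slots and the bits of the other slots. They are determined by the offset and by the letters, drafts and active crosses within bounded distance, in the plane and across the layers. So they are local as well.

The hot bits remain. Their values may come from an arbitrarily high level, and we show that the intermediate levels do not need to be read.

Define the \textbf{state} of a name~$\nu$ to be~$\val(\nu)$ together with the modes of its users.

\begin{lemma}\label{lem_state}
The state of a name determines its hot slots and their bits, its hot rows and their places in the tables, and the set of rows in which each of its hot slots occurs.
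\end{lemma}
\begin{proof}
The paths~$P_x$ and~$P_{E,xy}$, the graphs~$G_E$ and the points~$q_E$ only depend on the modes of the users, and not on the offset. The constant terms of the hot rows are determined too: by the proof of Proposition \ref{prop_correct}, they are~$\val(x)$ at the ends of a bridge and~$\sum_{xy\in E}\val(x)\val(y)$ at~$q_E$. Finally, a hot slot of~$\nu$ can only occur in the hot row of~$\nu$ or of an equation of a user of~$\nu$. The slots occurring in these rows, and the places of these rows, are determined by the modes of the users of~$\nu$.
\end{proof}

Fix an input. We say that a quantity is \textbf{forced} by other quantities if it keeps its value on every input where they keep theirs. This relation is transitive.

\begin{lemma}[Going up one level]\label{lem_step}
Let~$\nu$ be a name of level~$i$. At least one of the following holds:
\begin{enumerate}
\item The state of~$\nu$ is forced by a local quantity.
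\item The state of~$\nu$ is forced by the state of a single name~$\nu'$ of level~$i+1$. Moreover, for each user~$(j,u,\theta)$ of~$\nu$, the vertex~$j$ lies in a cross of a user of~$\nu'$.
\end{enumerate}
\end{lemma}
\begin{proof}
We follow the three cases in item 3 of Lemma \ref{lem_fixed}. The value~$\val(\nu)$ is forced by one letter and the cold data of a represented site in each of the following situations: in case (a), in case (b) when~$\ell$ is not hot, in case (b) when~$v_\ell$ only enters through~$\mu_\ell v_\ell$ and~$\mu_\ell=0$, and in case (c) when no hot bit occurs in~$\rho$. As the modes are local, the first alternative then holds.

Otherwise, let~$\nu'$ be the label of the hot slot~$\ell$ in case (b), and the name whose hot row is~$\rho$ in case (c). By Lemma \ref{lem_state}, the state of~$\nu'$ forces~$\val(\nu)$.

Let~$g=(j,u,\theta)$ be a user of~$\nu$. We claim that~$j$ lies in the lane of direction~$\theta$ selected by some user of~$\nu'$. A hot slot always lies along a selected lane of its own direction. This proves the claim in case (b) when~$\ell$ has direction~$\theta$. It also proves it in case (c), where~$\rho$ has direction~$\theta$ and so contains a hot slot of direction~$\theta$. In the remaining case,~$\theta=1$, the slot~$\ell$ is vertical and~$\mu_\ell=1$. Then~$\ell$ occurs in a hot row together with a horizontal slot. That row belongs to~$\nu'$ or to an equation of a user of~$\nu'$, so the horizontal slot lies along a lane selected by a user of~$\nu'$, as claimed.

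The name~$\nu'$ is hosted by layer~$u$ or~$u-1$, so the cross given by the claim is close to layer~$u$. It is active on every input where~$\nu'$ has the same state. On all these inputs~$(g,\theta)$ is active, and it is selected because it is the first choice of~$g$. So the state of~$\nu'$ also forces the mode of~$g$.
\end{proof}

The last step is the reason for having two macro-cells per site. When two unrelated hot wires cross, each of them is handled by the macro-cell of its own direction, whose mode does not depend on the other wire.

\begin{proposition}\label{prop_narrow}
The function~$f$ is narrow.
\end{proposition}
\begin{proof}
Consider one binary digit of one color of~$c_0$, and fix an input. If the digit is not a hot bit, then it is forced by the cold data of a site. Otherwise, by Lemma \ref{lem_state}, it is forced by the state of a name of level~$0$. Apply Lemma \ref{lem_step} repeatedly. By Lemma \ref{lem_ascent}, the first alternative eventually holds, and by transitivity the digit is forced by a single local quantity.

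So on every input the digit is forced by a bounded number of input cells. By Lemma \ref{lem_cert}, it depends on a bounded number of input cells. A tile consists of~$16B$ digits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Proposition \ref{prop_decode} gives the first item and, with Lemma \ref{lem_label}, the map~$X_\tau\to Y_\sigma$. For the other map, turn four copies of a tiling of the quadrant into a labelling, and run the procedure with constant inputs. The third item follows from Propositions \ref{prop_correct} and \ref{prop_narrow}.
\end{proof}

\section{Applications}\label{sec_app}
\subsection{Aperiodicity, non-computability and undecidability}
We use the classical coding of a deterministic Turing machine by a pointed tileset. The corner tile forces a border and a blank initial tape, and the successive rows are the configurations of the machine. The quadrant has no tiling if the machine halts. Otherwise it has exactly one, which is computable.

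\begin{proof}[Proof of Theorem \ref{thm_intro}]
A computable singleton is the image of a computable constant function, which is narrow. So Theorem \ref{thm_main} turns a machine into a tileset that has no tiling if the machine halts, and otherwise is aperiodic and generated by a computable narrow function. This proves items 1 and 3.

For item 2, we use computably inseparable sets, as Hanf does \cite{Hanf74}. Let~$K_0,K_1$ be disjoint computably enumerable sets that no computable set separates. Consider a machine that enumerates them forever and that, whenever~$k$ enters~$K_b$, visits tape cell~$k$ in a special state~$q_b$. Add to its tiles one bit per tape cell, constant along the column, and require this bit to be~$b$ wherever the state~$q_b$ appears.

The run does not depend on the extra bits. A tiling of the quadrant is therefore this fixed run together with any binary sequence that equals~$0$ on~$K_0$ and~$1$ on~$K_1$. No such sequence is computable. On the other hand,~$Y_\sigma$ is the image of a narrow function: the cells of the column of tape cell~$k$ read the~$k$th input bit if~$k\notin K_0\cup K_1$, and read nothing otherwise. Theorem \ref{thm_main} gives the required tileset.
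\end{proof}

No computable function can generate the tileset of item 2, since a constant input would give a computable tiling. So allowing non-computable rules in the definition of~$\nar$ makes a real difference, even for tilesets.

\subsection{Separating the classes}
\begin{proposition}
For every~$d\geq2$, there is a non-empty~$\Z^d$-subshift of finite type in~$\nar$ that contains no non-empty subshift of~$\gen$. For~$d\geq3$ it can be taken weakly mixing.
\end{proposition}
\begin{proof}
Put independent tilings by the tileset of Theorem \ref{thm_intro}(1) on the planes~$\Z^2\times\{z\}$, $z\in\Z^{d-2}$. The result is the image of a narrow function. It has no strongly periodic configuration, whereas every non-empty subshift in~$\gen$ has one \cite[Section 4]{FH24}. If~$d\geq3$, two cubes that are far apart along the third axis can be filled independently, which implies weak mixing \cite[Section 3.2]{FH24}.
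\end{proof}
The condition~$d\geq2$ is needed, because all one-dimensional subshifts of finite type belong to~$\gen$ \cite[Section 7.2]{FH24}.

\subsection{Widely read inputs are necessary}
In our procedure each cell reads few inputs, but an input of high level is read by many cells. This cannot be avoided.

\begin{proposition}
If~$X_\tau$ is the image of a narrow function in which each input cell is read by at most~$k$ output cells, then~$\tau$ is not aperiodic.
\end{proposition}
\begin{proof}
Replace each input cell by independent copies, one for each connected component of the set of cells that read it. Two adjacent cells use the same copy of every input they share, so their tiles still match, and the image is still~$X_\tau$. Rows~$0$ and~$k$ now read disjoint sets of inputs. As~$X_\tau$ is shift-invariant, some tiling has the same content on both rows. Repeating the strip between them gives a tiling of period~$(0,k)$.
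\end{proof}

\section{Future directions}\label{sec_future}
Our tilesets are enormous, and so is the number of inputs read by each cell. It would be interesting to find a small aperiodic tileset in~$\nar$.

Each of our tilings contains a rigid grid, so the planar examples are not weakly mixing. We do not know whether a weakly mixing planar tileset in~$\nar$ can be aperiodic, or whether a mixing subshift of finite type in~$\nar$ must belong to~$\gen$. The construction also relies on having many ways of encoding the same macro-tile, which raises the question whether an infinite minimal subshift can belong to~$\nar$.

\appendix
\section{Background}\label{sec_back}
Let~$\varphi:A^I\to\{0,1\}$ with~$A$ finite. A \textbf{$b$-certificate} is a finite partial input all of whose extensions are sent to~$b$. The next lemma is a form of the classical relation between certificates and decision trees, see \cite{BW02}.

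\begin{lemma}[Certificates]\label{lem_cert}
If every input extends a certificate with at most~$C$ cells, then the number of cells on which~$\varphi$ depends is bounded in terms of~$C$ and~$|A|$.
\end{lemma}
\begin{proof}
Let~$r_0=0$ and~$r_{k+1}=C+|A|^Cr_k$. We show by induction on~$k$ that~$\varphi$ depends on at most~$r_k$ cells if, in addition, every input sent to~$0$ extends a certificate with at most~$k$ cells. This is clear for constant functions, which covers~$k=0$. If~$\varphi$ is not constant, let~$S$ be the domain of a~$1$-certificate with at most~$C$ cells. Every~$0$-certificate contradicts it, so its domain meets~$S$. For each of the at most~$|A|^C$ ways of fixing the cells of~$S$, the restricted function thus satisfies the assumption for~$k-1$. So~$\varphi$ depends on at most~$C+|A|^Cr_{k-1}$ cells. The lemma is the case~$k=C$.
\end{proof}

\end{document}
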